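\documentclass[reqno]{amsart}

\usepackage{a4wide}
\usepackage[hidelinks]{hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,esint}

\newcommand{\dd}[1]{\mathrm{d}{#1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width
0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cof}{cof}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Boundary blow-ups of Mumford--Shah critical points]{Classification of boundary blow-ups\\for critical points\\of the Mumford--Shah functional}
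\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the critical points of the Mumford--Shah functional on a
half-plane with zero Dirichlet datum, under growth conditions weaker than
those satisfied by minimizers. The gradient vanishes, and the discontinuity
set is a union of lines parallel to the boundary. On bounded $C^2$ domains
we prove, with no growth assumption, that the discontinuity set of every
critical point blows up to the tangent line at each of its boundary points.
This extends the classification of Deangelis from minimizers to critical
points, whose discontinuity sets need only be rectifiable.
\end{abstract}

\maketitle

\section{Introduction}

Given a planar domain $\Omega$, the Mumford--Shah functional \cite{MS}
assigns to a set $K\subset\overline\Omega$ and a function $u$ on
$\Omega\setminus K$ the energy
\begin{equation}
\label{eq: functional}
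 E(K,u)=\int_{\Omega\setminus K}|\nabla u|^2\,\dd{x}+\HH^1(K).
\end{equation}
We impose $u=g$ on $\partial\Omega\setminus K$ and allow the discontinuity
set $K$ to run along $\partial\Omega$. Then \eqref{eq: functional} is the
energy of a brittle body in antiplane shear, which may either break or
detach from its support \cite{FM}.

Minimizers are now well understood. Their interior structure, conjectured
in \cite{MS}, was established in \cite{Dea-conj}; see also \cite{OpenAI}.
Their behavior at the boundary was determined in \cite{Dea24,Dea26}.
An equilibrium configuration, however, need not minimize the energy, and
critical points are the natural objects in the study of phase-field
approximations \cite{BMR,BRR}. In this paper we show that the
classification of boundary blow-ups follows from the first variation alone.

\subsection*{Previous results and the main theorem}
Let $U=\{x_2>0\}$. Blow-ups of minimizers at boundary points are
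generalized minimizers on $U$ with zero Dirichlet datum \cite{Dea24}.
That paper proves a boundary epsilon-regularity theorem and classifies
several types of generalized minimizers, among them those with
$\nabla u=0$. The main theorem of \cite{Dea26} states that a generalized
minimizer with $K\cap\partial U\neq\emptyset$ has $K=\partial U$ and
constant $u$. Its proof uses minimality through the linear energy bound,
the compactness and epsilon-regularity theorems, and a monotonicity formula
modeled on that of David and L\'eger \cite{DL}.

Our main result, Theorem~\ref{thm: main}, assumes neither minimality nor
contact with the boundary. Let $(K,u)$ be a critical point on $U$ with
\[
 \HH^1(K\cap B_R)=o(R\log R),\qquad
 \int_{B_R\cap U}|\nabla u|^2\,\dd{x}=o(R^2)\qquad\text{as }R\to\infty.
\]
We prove that $\nabla u=0$ and that $K$ is a locally finite union of
horizontal lines. The condition on the Dirichlet integral is optimal.
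As a special case we obtain the list of all generalized minimizers
(Corollary~\ref{cor: minimizers}), which contains the theorem of
\cite{Dea26}.

Critical points are defined in Section~\ref{section: definitions}. They are
stationary under variations of $u$ and under deformations of $\Omega$ into
itself. The set $K$ is rectifiable and has locally finite length; we
require no closedness, density bound, stability, or topological condition.

\subsection*{Boundary blow-ups}
For $x\in\partial\Omega$, let $T_x\partial\Omega$ be the tangent space and
$H_x$ the open half-plane that it bounds on the side of $\Omega$. For a
critical point, no bound on $r^{-1}E(K,u;B_r(x))$ is given in advance, so
even the existence of blow-ups has to be proved.

\begin{thm}[Boundary blow-ups of critical points]
\label{thm: blow-ups}
Let $\Omega\subset\R^2$ be a bounded domain of class $C^2$, let
$g\in C^2(\partial\Omega)$, and let $(K,u)$ be a critical point with
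boundary datum $g$. Set $S=\supp(\HH^1\mres K)$. For every
$x\in S\cap\partial\Omega$ there is $\theta\in(0,\infty)$ such that, as
$r\downarrow0$,
\begin{enumerate}[label=(\roman*)]
\item $(S-x)/r\to T_x\partial\Omega$ locally in the Hausdorff distance;
\item $\HH^1\mres\big((K-x)/r\big)\overset{*}{\rightharpoonup}
\theta\,\HH^1\mres T_x\partial\Omega$;
\item $r^{1/2}\nabla u(x+r\,\cdot)\to0$ locally uniformly in $H_x$.
\end{enumerate}
\end{thm}

For minimizers $\theta=1$. We do not prove that $\theta$ is an integer in
general. We also do not know whether the rate $R\log R$ above is optimal,
or whether the growth conditions can be dropped when $K$ meets
$\partial U$.

\subsection*{Proof strategy}
The stress tensor of a critical point is symmetric and divergence-free, so
it has an Airy potential $\psi$. This potential satisfies
\[
 \Delta\psi=\HH^1\mres K,\qquad
 D^2\psi=2\nabla u\otimes\nabla u-|\nabla u|^2I\quad\text{away from }K,
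\]
which is a local form of L\'eger's formula \cite{Leger}. The inward
variations used in \cite[Lemma~6.1]{Dea26} to define a nonnegative boundary
measure show that $\psi$ is concave on $\partial U$. A
Phragm\'en--Lindel\"of argument then makes $\psi$ affine there, and we can
extend it by zero to the lower half-plane.

The main difficulty is to propagate this information across $K$, which may
have several sheets and infinitely many components. We prove a local
maximum principle, in the spirit of that of Solomon and White for
stationary varifolds \cite{SW}: there is no point near which $K$ and
$\nabla u$ are confined to a disc having that point on its boundary
(Proposition~\ref{prop: no exposed}). We call such points exposed, and
argue by induction on the density of $K$ at them. If there are no exposed
points of density below $a$, a logarithmic barrier classifies the
half-plane solutions with $\psi\leq ax_2$
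(Proposition~\ref{prop: flatness}). This barrier imitates the catenoid of
Hoffman and Meeks \cite{HM}. The classification in turn makes $\nabla u$
small at all scales near an exposed point of density close to $a$. We can
then linearize, and find that the total height of the sheets of $K$ is a
nonnegative concave function on a line. This leads to a contradiction.

Section~\ref{section: definitions} defines critical points and states the
main theorem. Section~\ref{section: potential} constructs the potential.
Sections~\ref{section: flatness} and~\ref{section: exposed} contain the two
halves of the induction. Theorems~\ref{thm: main} and~\ref{thm: blow-ups}
are proved in Sections~\ref{section: main proof}
and~\ref{section: domains}.

\section{Definitions and main result}
\label{section: definitions}

We write $B_r^+=B_r\cap U$ and $x_2^+=\max\{x_2,0\}$. A star denotes the
reflection of a point, function, or measure across $\partial U$.

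\subsection*{Admissible pairs}
Let $\Omega$ be either $U$, in which case $G=0$, or a bounded domain of
class $C^2$, in which case $G\in C^2(\R^2)$ is any fixed extension of $g$.
Let $N$ be the inner unit normal to $\partial\Omega$. A pair $(K,u)$ is
\emph{admissible} if
\begin{itemize}
\item $K\subset\overline\Omega$ is a countably $\HH^1$-rectifiable Borel
set whose bounded subsets have finite length;
\item $u:\Omega\to\R$ is measurable, and the truncations of its extension
$\widehat u$ by $G$ belong to $SBV_\loc(\R^2)$, with jump sets contained in
$K$ up to $\HH^1$-null sets;
\item the approximate gradient $\nabla u$ is square integrable on bounded
subsets of $\Omega$.
\end{itemize}
This includes the pairs with closed rectifiable $K$ considered in
\cite{Dea24,Dea26}, by \cite[Proposition~4.4]{AFP}. We denote by $\tau$ and
$\nu$ the approximate unit tangent and normal to $K$, and set
$T=|\nabla u|^2I-2\nabla u\otimes\nabla u$.

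\subsection*{Critical points}
An admissible pair is a \emph{critical point} if
\begin{equation}
\label{eq: outer}
 \int_\Omega\big(f(u)\nabla u\cdot\nabla\varphi
 +\varphi f'(u)|\nabla u|^2\big)\,\dd{x}=0
\end{equation}
for all $\varphi\in C^1_c(\Omega)$ and all $f\in C^1(\R)$ with $f,f'$
bounded, and
\begin{equation}
\label{eq: inner}
 \int_\Omega\big(T:DX+2\nabla u\cdot\nabla(X\cdot\nabla G)\big)\,\dd{x}
 +\int_K(\tau\otimes\tau):DX\,\dd{\HH^1}
 +\int_{\partial\Omega}|\nabla G|^2\,X\cdot N\,\dd{\HH^1}\geq0
\end{equation}
for all $X\in C^1_c(\R^2;\R^2)$ with $X\cdot N\geq0$ on $\partial\Omega$.

Equation \eqref{eq: outer} comes from the variation $u+t\varphi f(u)$. The
left-hand side of \eqref{eq: inner} is the right derivative at $t=0$ of the
energy of
\[
 \big(\Phi_t(K),\ (\widehat u-G)\circ\Phi_t^{-1}+G\big),
\]
where $\Phi_t$ is the flow of $X$. This flow maps $\overline\Omega$ into
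itself for $t\geq0$, and the last integral accounts for the region
$\Omega\setminus\Phi_t(\Omega)$. For tangential fields \eqref{eq: inner} is
an equality, as in \cite{BMR,BRR}.

Minimizers of \eqref{eq: functional} are therefore critical points. Recall
that a \emph{generalized minimizer} on $U$ \cite[Section~2]{Dea26} has
closed, rectifiable $K=\supp(\HH^1\mres K)$. It minimizes the energy in
every bounded open set $O$ among the pairs that agree with it outside $O$
and keep separated the points outside $O$ that $K$ separates in $\R^2$.
The variations above respect this constraint, so generalized minimizers are
critical points too.

\subsection*{Main result}

\begin{thm}[Classification of critical points on a half-plane]
\label{thm: main}
Let $(K,u)$ be a critical point on $U$ such that
\begin{equation}
\label{eq: growth}
 \lim_{R\to\infty}\frac{\HH^1(K\cap B_R)}{R\log R}=0,\qquad
 \liminf_{R\to\infty}\frac1{R^2}\int_{B_R^+}|\nabla u|^2\,\dd{x}=0.
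\end{equation}
Then there is a locally finite set $A\subset[0,\infty)$ such that
$K=\R\times A$ up to an $\HH^1$-null set, and $u$ is constant on each
component of $U\setminus(\R\times A)$. If $0\notin A$, then $u=0$ on the
lowest component.
\end{thm}

Conversely, every pair of this form is a critical point. The critical point
$K=\emptyset$, $u=x_2$ shows that the second condition in \eqref{eq: growth}
cannot be relaxed to quadratic growth. The inward fields in
\eqref{eq: inner} cannot be omitted either: a vertical half-line issuing
from $\partial U$, with $u=0$, is stationary for all tangential fields.

\begin{cor}
\label{cor: minimizers}
Let $(K,u)$ be a generalized minimizer on $U$. Then either $K=\emptyset$
and $u=0$, or $K=\{x_2=h\}$ and $u=c\,\mathbf 1_{\{x_2>h\}}$ for some
$h\geq0$ and $c\in\R$.
\end{cor}

\section{The stress potential}
\label{section: potential}

Subharmonic functions are always upper semicontinuous and locally
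integrable. We use the following facts.
\begin{itemize}
\item A sequence of subharmonic functions on a connected open set is
precompact in $L^1_\loc$ if it is bounded in $L^1_\loc$, or if it is locally
uniformly bounded above and bounded at one point. If $w_j\to w$ in
$L^1_\loc$, then $\limsup_j\sup_Q(w_j-f)\leq\sup_Q(w-f)$ for compact $Q$ and
continuous $f$ (Hartogs' lemma). See \cite[Theorem~4.1.9]{Hormander}.
\item If $w(p)=0$, the mean value inequality gives
$\fint_{B_r(p)}|w|\leq2\sup_{B_r(p)}w$. Together with upper
semicontinuity, it also shows that a subharmonic function vanishes at every
point where its zero set has positive density.
\end{itemize}

The induction requires a class of solutions that is closed under limits.
Let $\eps_0>0$ be the constant of Lemma~\ref{lmm: potential} below. A
\emph{stress pair} in an open set $W\subset\R^2$ consists of a subharmonic
function $\psi$ and a divergence-free field $\sigma\in L^1_\loc(W;\R^2)$
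with the following properties, where $m=\Delta\psi$ and $S=\supp m$.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} In $W\setminus S$ the field $\sigma$ is curl-free, hence
smooth, and $D^2\psi=2\sigma\otimes\sigma-|\sigma|^2I$.
\item\label{P2} If $x\in S$ and $B_r(x)\subset W$, then
\[
 \frac{m(B_r(x))}{r}+\frac1{r^{3/2}}\int_{B_r(x)}|\sigma|\geq\eps_0.
\]
\end{enumerate}
This class is invariant under rigid motions, under the addition of affine
functions to $\psi$, and under the rescaling
$(\psi,\sigma)\mapsto(r^{-1}\psi(r\,\cdot),r^{1/2}\sigma(r\,\cdot))$. By
\ref{P1}, outside $S$ the operator norm of $D^2\psi$ is $|\sigma|^2$, and
$2\partial_z^2\psi=(\sigma_1-i\sigma_2)^2$.

\begin{lmm}
\label{lmm: potential}
There is an absolute constant $\eps_0>0$ with the following property. Let
$(K,u)$ be a critical point on $\Omega$, and set $\sigma=\nabla u$ and
$m=\HH^1\mres K$. In every simply connected open set $W\subset\Omega$ there
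is a function $\psi$, unique up to an affine function, with
\begin{equation}
\label{eq: potential}
 D^2\psi=(2\sigma\otimes\sigma-|\sigma|^2I)\,\dd{x}+(\nu\otimes\nu)\,m,
\end{equation}
and $(\psi,\sigma)$ is a stress pair in $W$ with $\Delta\psi=m$.
\end{lmm}

\begin{proof}
Taking $f=1$ in \eqref{eq: outer} gives $\operatorname{div}\sigma=0$. By
\eqref{eq: inner}, the symmetric matrix-valued measure
\[
 \Sigma=T\,\dd{x}+(\tau\otimes\tau)\,m
\]
is then divergence-free in $W$. Hence its cofactor matrix is a Hessian,
which is \eqref{eq: potential}. Taking the trace gives $\Delta\psi=m$.
Outside $S$ the function $u$ does not jump, and \ref{P1} follows.

For \ref{P2} we use radial identities familiar from the theory of
minimizers \cite{DL,DF}. Fix a center, and set
$D(\rho)=\int_{B_\rho}|\sigma|^2$ and $L(\rho)=m(B_\rho)$. Call $\rho$
\emph{good} if $K\cap\partial B_\rho=\emptyset$. The radii below $r$ that are
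not good have measure at most $L(r)$. Let $\sigma_r$ and $\sigma_t$ be the
radial and tangential components of $\sigma$. By slicing
\cite[Section~3.11]{AFP}, for a.e.\ good $\rho$ we have
$u\in W^{1,2}(\partial B_\rho)$, with tangential derivative $\sigma_t$.

Use \eqref{eq: outer} with radial $\varphi$, first with $f=1$ and then with
a sequence of smooth truncations of the identity. Use also
\eqref{eq: inner} with $X=\varphi(|x|)x$, together with the coarea formula
on $K$. For a.e.\ good $\rho$ we obtain
\[
 D(\rho)=\int_{\partial B_\rho}(u-\bar u)\,\sigma_r,\qquad
 L(\rho)=\rho\int_{\partial B_\rho}(\sigma_t^2-\sigma_r^2),
\]
where $\bar u$ is the mean of $u$ on the circle. Since the oscillation of
$u$ on the circle is at most $\int_{\partial B_\rho}|\sigma|$, and by
Wirtinger's inequality,
\begin{equation}
\label{eq: good radii}
 D(\rho)\leq\Big(\int_{\partial B_\rho}|\sigma|\Big)^2,\qquad
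 D(\rho)\leq\frac\rho2D'(\rho),\qquad L(\rho)\leq\rho D'(\rho).
\end{equation}
Thus the nondecreasing function $J=D+L/8$ satisfies $J\leq\frac58\rho J'$ at
a.e.\ good radius. If $J(r/2)>0$, it follows that
\[
 \log\frac{J(r)}{J(r/2)}\geq\frac85\Big(\log2-\frac{16J(r)}r\Big).
\]
Hence there is $\eps_1>0$ such that $J(r)\leq\eps_1r$ implies
$J(r/2)\leq2^{-3/2}J(r)$. By iteration, $K$ then has density zero at the
center.

Suppose that the inequality in \ref{P2} fails for $B_r(x)$. If $\eps_0$ is
small, there is $\rho\in(r/2,r)$ for which \eqref{eq: good radii} holds and
$\int_{\partial B_\rho(x)}|\sigma|\leq4\eps_0r^{1/2}$. Therefore
$\int_{B_{r/2}(x)}|\sigma|^2\leq16\eps_0^2r$. For $\eps_0$ small enough we
get $J(r/4)\leq\eps_1r/4$ at every center in $B_{r/4}(x)$. A rectifiable set
has density one almost everywhere, so $m(B_{r/4}(x))=0$ and $x\notin S$.
\end{proof}

\begin{lmm}[Estimates and compactness]
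\label{lmm: compactness}
There are absolute constants $C,\eps_2>0$ such that every stress pair in
$W$ and every affine function $\ell$ satisfy
\begin{align}
\label{eq: upper}
 \frac{m(B_r(x))}r+r\Big(\fint_{B_r(x)}|\sigma|^{3/2}\Big)^{4/3}
 &\leq\frac Cr\fint_{B_{2r}(x)}|\psi-\ell|
 &&\text{if }B_{2r}(x)\subset W,\\
\label{eq: lower}
 \frac1r\fint_{B_r(x)}|\psi-\ell|&\geq\eps_2
 &&\text{if }x\in S,\ B_r(x)\subset W.
\end{align}
Moreover, let $(\psi_j,\sigma_j)$ be stress pairs in discs exhausting
$\R^2$, with $\psi_j$ bounded in $L^1_\loc$. Then a subsequence converges in
$L^1_\loc\times L^1_\loc$ to a stress pair in $\R^2$.
\end{lmm}

\begin{proof}
At almost every point, $m$ and $|\sigma|\,\dd{x}$ have finite
two-dimensional density, and then the inequality in \ref{P2} fails for
small $r$. Hence $S$ is Lebesgue negligible.

To prove \eqref{eq: upper}, let $x=0$, $r=1$, and $\ell=0$. Testing with a
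cutoff gives $m(B_{3/2})\leq C\|\psi\|_{L^1(B_2)}$. In $B_{3/2}$ write
$\psi$ as the logarithmic potential of $m\mres B_{3/2}$ plus a harmonic
function. The weak $(1,1)$ Calder\'on--Zygmund inequality for measures and
the interior estimates for harmonic functions give
\[
 |\{y\in B_1\setminus S:|\sigma(y)|^2>t\}|
 \leq Ct^{-1}\|\psi\|_{L^1(B_2)}\qquad(t>0).
\]
This proves \eqref{eq: upper}, which together with \ref{P2} implies
\eqref{eq: lower}.

For the last assertion, pass to a subsequence such that $\psi_j\to\psi$ in
$L^1_\loc$, $|\sigma_j|\rightharpoonup s$ in $L^{3/2}_\loc$, and
$S_j\to S_\infty$ locally in the Hausdorff distance. The inequality in
\ref{P2} holds at the points of $S_\infty$, with $m=\Delta\psi$ and with $s$
in place of $|\sigma|$. Hence $S_\infty$ is negligible. Outside $S_\infty$
the functions $\psi_j$ and the components of $\sigma_j$ are eventually
harmonic, so a further subsequence converges smoothly there. The $L^{3/2}$
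bound now gives $\sigma_j\to\sigma$ in $L^1_\loc$. Thus $s=|\sigma|$,
$\operatorname{div}\sigma=0$, and \ref{P1} holds outside $S_\infty$.
Clearly $\supp m\subset S_\infty$. Near a point outside $\supp m$ the field
$\sigma$ is essentially bounded, so the inequality in \ref{P2} fails there.
Therefore $\supp m=S_\infty$.
\end{proof}

\section{A flatness criterion}
\label{section: flatness}

We begin with a local form of the theorem of Ahlfors and Heins \cite{AH}.

\begin{lmm}
\label{lmm: slope}
Let $\alpha\in(0,1)$ and $M,\Lambda\geq0$. Let $w\leq M$ be subharmonic in
$B_1$ and even in $x_2$, with $w(0)=0$ and
$w(x_1,0)\leq\Lambda|x_1|^{1+\alpha}$. Then
\begin{equation}
\label{eq: linear bound}
 w(x)\leq C_\alpha(M+\Lambda)|x|\qquad\text{in }B_{1/2},
\end{equation}
and there is $a\in[0,\infty)$ such that $r^{-1}w(r\,\cdot)\to a|x_2|$ in
$L^1_\loc(\R^2)$ as $r\downarrow0$. If $\Lambda=0$, then
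$a=\limsup_{U\ni x\to0}w(x)/x_2$.
\end{lmm}

\begin{proof}
The function
$q(z)=\operatorname{Re}(-iz)^{1+\alpha}/\cos\frac{(1+\alpha)\pi}2$ is
harmonic in $U$ and equals $|x_1|^{1+\alpha}$ on $\partial U$. Set
$\widetilde w=w-\Lambda q$. Comparison with the harmonic measure of the arc
of $B_1^+$ gives $\widetilde w\leq C_\alpha(M+\Lambda)x_2$ in $B_{1/2}^+$,
and \eqref{eq: linear bound} follows. Let
$a=\limsup_{U\ni x\to0}\widetilde w(x)/x_2$.

The functions $r^{-1}w(r\,\cdot)$ are precompact in $L^1_\loc$. Any limit
$w_0$ satisfies $w_0\leq a|x_2|$ and $\int_{B_1}w_0\geq0$, so $a\geq0$.
Suppose that $w_0\neq a|x_2|$. By the strong maximum principle,
$w_0\leq ax_2-2\delta$ on $Q=\overline B_{1/4}(e_2/2)$ for some $\delta>0$.
Fix $\eta>0$. For small $r$ in the chosen sequence, the superharmonic
function $(a+\eta)x_2-r^{-1}\widetilde w(r\,\cdot)$ is nonnegative in
$B_1^+$, and at least $\delta$ on $Q$ by Hartogs' lemma. Comparison with the
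harmonic measure of $\partial Q$ in $B_1^+\setminus Q$ shows that it is at
least $c\delta x_2$ near the origin, with $c>0$ absolute. Thus
$a\leq a+\eta-c\delta$, which is false for small $\eta$.
\end{proof}

Suppose that $\psi$ is subharmonic near $p\in\partial U$ and vanishes below
$\partial U$. We apply Lemma~\ref{lmm: slope} to $\psi+\psi^*$ and find that
the \emph{slope}
\[
 a_\psi(p)=\limsup_{U\ni x\to p}\frac{\psi(x)}{x_2}
\]
is finite and nonnegative, and that, as $r\downarrow0$,
\begin{equation}
\label{eq: slope}
 \frac{\psi(p+r\,\cdot)}r\to a_\psi(p)\,x_2^+\quad\text{in }L^1_\loc,
 \qquad\frac{\Delta\psi(B_r(p))}{2r}\to a_\psi(p).
\end{equation}

Let $(\psi,\sigma)$ be a stress pair. We call a point of $S$ \emph{exposed}
if, after a rigid motion that takes it to the origin and the subtraction of
an affine function from $\psi$,
\begin{equation}
\label{eq: exposed}
 \psi=0\quad\text{in }B_\rho\cap\{x_2<\kappa x_1^2\}
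 \qquad\text{for some }\kappa,\rho>0.
\end{equation}
Its slope is $a_\psi(0)$ in these coordinates. Let $a_*$ be the infimum of
the slopes of all exposed points of all stress pairs, with $a_*=\infty$ if
there are none. By \eqref{eq: lower} and \eqref{eq: slope}, $a_*>0$.

\begin{prop}
\label{prop: flatness}
Let $\psi$ be subharmonic in $\R^2$ and zero in $\R^2\setminus U$, and let
$(\psi,\sigma)$ be a stress pair in $U$. If $a_*<\infty$, assume that
$\psi\leq a_*x_2$ in $U$. Assume also one of the following:
\begin{enumerate}[label=(\alph*)]
\item the extension of $\sigma$ by zero is locally integrable and
divergence-free in $\R^2$;
\item $\Delta\psi\mres\partial U=\HH^1\mres K_0$ for some Borel set
$K_0\subset\partial U$.
\end{enumerate}
Then $\sigma=0$ and $\psi$ depends only on $x_2$.
\end{prop}

\begin{proof}
Let $S\subset U$ be the support of $\Delta\psi$ in $U$, and let $Z$ be its
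closure in $\R^2$.

\emph{Step 1: $\psi$ is linear in a half-disc.}
Set $c=\inf_{\partial U}a_\psi$ and $\delta=\eps_2/20$. We claim that
\begin{equation}
\label{eq: free points}
 p\in\partial U,\quad a_\psi(p)<c+\delta\qquad\Longrightarrow\qquad p\notin Z.
\end{equation}
By \eqref{eq: slope} and \cite[Theorem~2.56]{AFP},
$\Delta\psi\geq c\,\HH^1\mres\partial U$. Thus $\psi'=\psi-cx_2^+$ is
subharmonic, and $\psi'\leq\delta x_2^+$ near $p$. For $x\in U$ close to
$p$, the mean value inequality at $(x_1,0)$ gives
\[
 \fint_{B_{x_2}(x)}|\psi'|\leq4\fint_{B_{2x_2}((x_1,0))}|\psi'|
 \leq16\delta x_2.
\]
So $x\notin S$ by \eqref{eq: lower}, and the claim follows.

After a horizontal translation, we may assume that
$c_0:=a_\psi(0)<c+\delta$ and $Z\cap B_\rho=\emptyset$. In $B_\rho$ the
measure $\Delta\psi$ is carried by the diameter. Hence the odd function
$\widetilde\psi=\psi-\psi^*$ is harmonic in $B_\rho$, and $\Delta\psi$ has
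density $\partial_2\widetilde\psi$ on the diameter.

In case (b) this continuous density takes only the values $0$ and $1$, so
it is constant. Uniqueness for the Cauchy problem gives
$\widetilde\psi=c_0x_2$. In case (a), the identity
$(\sigma_1-i\sigma_2)^2=2\partial_z^2\widetilde\psi$ shows that $\sigma$
extends continuously to the diameter. There $\sigma_2=0$ by (a), and
$\sigma_1^2-\sigma_2^2=\partial_{11}\widetilde\psi=0$. The holomorphic
function $\partial_z^2\widetilde\psi$ therefore vanishes, and again
$\widetilde\psi=c_0x_2$. In both cases $\psi=c_0x_2$ and $\sigma=0$ in the
component $V$ of $U\setminus S$ that contains $B_\rho^+$.

\emph{Step 2: $V$ contains the strip $\{0<x_2<\rho/8\}$.}
Otherwise there is $y\in S$ with $y_2<\rho/8$. For small $s>0$ set
\[
 z=(0,\rho/4),\qquad h(x)=x_2+s\log|x-z|.
\]
Let $\bar x$ be a minimum point of $h$ on $Z$, and set $t=h(\bar x)$. If
$|x|\geq\rho$ and $h(x)\leq t$, then
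\begin{equation}
\label{eq: low}
 x_2\leq y_2+s\log\frac{4|y-z|}{3\rho}\leq\frac\rho6,
\end{equation}
provided $s$ is small. Moving a point horizontally toward the $x_2$-axis
decreases $h$. Hence every point of $U\cap\{h<t\}$ can be joined to
$B_\rho^+$ within this set, and $U\cap\{h<t\}\subset V$.

By \eqref{eq: low}, the vector $d=\bar x-z$ satisfies
$-\rho/4\leq d_2\leq-\rho/12$ and $|d_1|\geq\rho/2\geq2|d_2|$. Therefore, at
$\bar x$ and for $s<\rho/6$,
\[
 \partial_1h\neq0,\qquad |\nabla h|^2=1+\frac{2sd_2+s^2}{|d|^2}<1,\qquad
 \partial_{11}h\leq-\frac35\,\frac s{|d|^2},\qquad
 \|D^2h\|=\frac s{|d|^2}.
\]
If $\bar x\in\partial U$, the first relation shows that $V$ contains a
small sector with vertex $\bar x$. Then $a_\psi(\bar x)=c_0$ by
\eqref{eq: slope}, and this contradicts \eqref{eq: free points}.

Thus $\bar x\in S$. The tangent to $\{h=t\}$ at $\bar x$ is
$e_1+O(s/\rho)$, so for small $s$ the second derivative of $h$ in that
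direction is negative. In orthonormal coordinates $(\xi_1,\xi_2)$ centered
at $\bar x$, with second axis along $\nabla h(\bar x)$, we have
\begin{equation}
\label{eq: taylor}
 h-t=|\nabla h(\bar x)|\,\xi_2-\kappa'\xi_1^2+O(|\xi||\xi_2|)+o(\xi_1^2),
 \qquad\kappa'>0.
\end{equation}
Since $w=\psi-c_0x_2$ vanishes in $U\cap\{h<t\}$, the point $\bar x$ is
exposed. This is a contradiction if $a_*=\infty$.

If $a_*<\infty$, consider the subharmonic function $w-a_*(h-t)$ in
$U\cap\{h>t\}$. It is nonpositive on $\partial U\cap\{h\geq t\}$. It
vanishes on $U\cap\{h=t\}$, because a point of this set either lies in
$B_\rho^+$ or, by \eqref{eq: low}, is a regular point of $h$. It tends to
$-\infty$ at infinity, because $w\leq a_*x_2$. The maximum principle gives
$w\leq a_*(h-t)^+$ in $U$. By \eqref{eq: taylor}, the slope of $\bar x$ is
at most $a_*|\nabla h(\bar x)|<a_*$, against the definition of $a_*$.

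\emph{Step 3: continuation.}
Let $t_0>0$ be the supremum of the heights below which $\sigma=0$ and
$\psi$ is a function $\psi_0(x_2)$. Suppose that $t_0<\infty$. The function
$\psi_0$ is convex and nonnegative, and its left derivative at $t_0$ is
finite because $\Delta\psi$ is locally finite. Extend $\psi_0$ affinely
beyond $t_0$ with this derivative. Then $\psi-\psi_0$ is subharmonic and
vanishes for $x_2\leq t_0$. If $a_*<\infty$, the function
$\psi-\psi_0-a_*(x_2-t_0)$ is bounded above in $\{x_2>t_0\}$ and is therefore
nonpositive there. So $(\psi-\psi_0,\sigma)$ satisfies the hypotheses, with
(a), in the half-plane $\{x_2>t_0\}$. Steps 1 and 2 now contradict the
definition of $t_0$.
\end{proof}

\section{Absence of exposed points}
\label{section: exposed}

\begin{prop}
\label{prop: no exposed}
No stress pair has an exposed point. Equivalently, $a_*=\infty$.
\end{prop}

\begin{proof}
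Suppose that $a_*<\infty$. Take stress pairs $(\psi_j,\sigma_j)$ with an
exposed point at the origin, normalized as in \eqref{eq: exposed}, whose
slopes $a_j$ tend to $a_*$. Choose $\rho_j>0$ so that \eqref{eq: exposed}
holds and $\psi_j\leq(a_j+1/j)x_2^+$ in a neighborhood of
$\overline B_{\rho_j}$. In the lower half of this disc, $\sigma_j=0$. We pass
to subsequences without relabeling.

\emph{Step 1: choice of scales.}
Define
\[
 \EE_j(r)=\min_{c\in\R}\frac1{r^3}\int_{B_r}|\psi_j-cx_2^+|,\qquad
 \overline\EE_j(r)=\sup_{0<s\leq r}\EE_j(s).
\]
By \eqref{eq: slope}, $\EE_j(r)\to0$ as $r\downarrow0$, and the optimal $c$
tends to $a_j>0$. Since $\psi_j=0$ for $0<x_2<\kappa_jx_1^2$, there is
$\gamma_j>0$ with $\EE_j(r)\geq\gamma_jr^2$ for small $r$. Hence
$r^{-3}\overline\EE_j(r)\to\infty$, and there are arbitrarily small $r$ such
that $s^{-3}\overline\EE_j(s)\leq r^{-3}\overline\EE_j(r)$ for all
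$s\in[r,\rho_j]$. Choose one with $r\leq\rho_j/j$ and
$\overline\EE_j(r)\leq1/j$. Then choose $r_j\leq r$ with
$2\EE_j(r_j)\geq\overline\EE_j(r)$, and rescale so that $r_j=1$. Writing
$\lambda_j=\EE_j(1)$, we now have $0<\lambda_j\leq1/j$ and
\begin{equation}
\label{eq: doubling}
 \psi_j\leq(a_j+1/j)x_2^+\quad\text{in }B_j,\qquad
 \EE_j(R)\leq2\max\{1,R^3\}\lambda_j\quad\text{for }0<R\leq j.
\end{equation}

Let $c_j$ be optimal in $\EE_j(1)$, and set
$\zeta_j=(\psi_j-c_jx_2^+)/\lambda_j$. By \eqref{eq: doubling}, these
functions are bounded in $L^1_\loc(\R^2)$. For $\varphi\in C_c^\infty(\R^2)$
and large $j$,
\begin{equation}
\label{eq: moment identity}
 \frac1{\lambda_j}\int\varphi\,x_2\,\dd{m_j}
 =\int_U\zeta_j\,\Delta(x_2\varphi)\,\dd{x}.
\end{equation}
Together with \eqref{eq: upper}, this gives
\begin{equation}
\label{eq: moments}
 m_j(B_R)\leq C_R,\qquad\int_{B_R}x_2\,\dd{m_j}\leq C_R\lambda_j.
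\end{equation}

The odd function $\zeta_j-\zeta_j^*$ has Laplacian
$(m_j-m_j^*)/\lambda_j$. In $B_R$ it is therefore the sum of a harmonic
function and
\[
 \frac1{2\pi}\int_{B_R^+}\frac1{y_2}\log\frac{|x-y|}{|x-y^*|}\;
 \frac{y_2\,\dd{m_j}(y)}{\lambda_j}.
\]
As functions of $x$, the kernels $y_2^{-1}\log(|x-y|/|x-y^*|)$ are averages
of bounded translates of $-2\partial_2\log|x|$, so they form a precompact
subset of $L^1(B_R)$. By \eqref{eq: moments}, the same holds for the
integrals. Thus $\zeta_j\to\zeta$ in $L^1_\loc(\R^2)$, where $\zeta=0$ below
$\partial U$ and
\begin{equation}
\label{eq: normalization}
 \min_c\int_{B_1}|\zeta-cx_2^+|=1,\qquad
 \min_c\frac1{r^3}\int_{B_r}|\zeta-cx_2^+|\leq2\quad\text{for }0<r\leq1.
\end{equation}

\emph{Step 2: the field near $S_j$.}
Fix $R>0$. From now on constants may depend on $R$. We claim that
\[
 \delta_j:=\sup\Big\{t^{-3/2}\int_{B_t(p)}|\sigma_j|:
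 p\in\partial U,\ |p|\leq R,\ 0<t\leq4R\Big\}\longrightarrow0.
\]
If not, translate and rescale so that almost optimal discs become $B_1$.
By \eqref{eq: doubling} and Lemma~\ref{lmm: compactness}, the new pairs
converge to a stress pair $(\psi,\sigma)$ in $\R^2$ with
$\psi\leq a_*x_2^+$ and $\sigma\neq0$. Both $\psi$ and $\sigma$ vanish below
$\partial U$. This contradicts case (a) of
Proposition~\ref{prop: flatness}.

Let $Y_j=S_j\cap B_R^+$. For $y\in Y_j$ we have
$B_{5y_2/2}(y)\subset B_{4y_2}((y_1,0))$. So for large $j$, by \ref{P2},
\begin{equation}
\label{eq: whitney}
 \int_{B_{5y_2/2}(y)}|\sigma_j|\leq8\delta_jy_2^{3/2},\qquad
 m_j(B_{y_2/2}(y))\geq\frac{\eps_0}4y_2.
\end{equation}
In particular, \eqref{eq: moments} gives
\begin{equation}
\label{eq: height}
 Y_j\subset\{x_2\leq s_j/2\},\qquad s_j=C\lambda_j^{1/2}.
\end{equation}
Set $\TT_j=\bigcup_{y\in Y_j}B_{y_2/2}(y)$. By Vitali's lemma, there are
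disjoint discs of this family, with centers at heights $t_i$, whose
fivefold enlargements cover $\TT_j$. By \eqref{eq: moments} and
\eqref{eq: whitney}, $\sum t_i\leq C$ and $\sum t_i^2\leq C\lambda_j$. Hence
\begin{equation}
\label{eq: tent}
 \int_{\TT_j}|\sigma_j|\leq8\delta_j\sum_it_i^{3/2}
 \leq8\delta_j\Big(\sum_it_i\Big)^{1/2}\Big(\sum_it_i^2\Big)^{1/2}
 =o(\lambda_j^{1/2}).
\end{equation}

\emph{Step 3: the limit field is tangent to $\partial U$.}
Write $\sigma_j=(\partial_2v_j,-\partial_1v_j)$, where
$v_j\in W^{1,1}_\loc$ vanishes below $\partial U$. By \ref{P1}, $v_j$ is
harmonic outside $S_j$. Let $\varphi\in C_c^\infty(B_R)$ vanish on
$\partial U$, and define in $U$
\[
 \chi(x)=\min\Big\{1,\Big(2-\frac{8\,\dist(x,Y_j)}{x_2}\Big)^+\Big\}.
\]
Then $\chi=1$ near $Y_j$, $\chi=0$ outside $\TT_j$, and
$|\nabla\chi|\leq C/x_2$. Since $|\varphi|\leq C_\varphi x_2$ in $U$, we have
$|\nabla(\chi\varphi)|\leq C_\varphi\mathbf 1_{\TT_j}$ a.e. The Lipschitz
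function $(1-\chi)\varphi$ vanishes on $\partial U$ and near $S_j\cap U$.
Cutting it off near $\partial U$, we find
$\int_U\nabla v_j\cdot\nabla((1-\chi)\varphi)=0$. By \eqref{eq: tent},
\begin{equation}
\label{eq: very weak}
 \int_Uv_j\Delta\varphi=-\int_U\nabla v_j\cdot\nabla(\chi\varphi)
 =o(\lambda_j^{1/2}).
\end{equation}

We next prove that $\lambda_j^{-1/2}v_j$ is precompact in $L^1(Q)$, where
$Q=(-L,L)\times(0,L)$ and $L=R/4$. If $x\in\overline Q$ and $x_2\geq s_j$,
then $\zeta_j$ is harmonic in $B_{x_2/2}(x)$ by \eqref{eq: height}. So
\[
 |\sigma_j(x)|^2=\lambda_j\|D^2\zeta_j(x)\|
 \leq C\lambda_jx_2^{-4}\int_{B_{x_2/2}(x)}|\zeta_j|.
\]
Integrating in $x_1$ and using the Cauchy--Schwarz inequality gives
$\int_{-L}^L|\sigma_j(x_1,s)|\,\dd{x_1}\leq C\lambda_j^{1/2}s^{-3/2}$ for
$s_j\leq s\leq L$. Integrating downward from the top of $Q$, we find
constants $k_j$ such that
\[
 \int_{-L}^L\big|\lambda_j^{-1/2}v_j(x_1,s)-k_j\big|\,\dd{x_1}\leq Cs^{-1/2}
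 \qquad(s_j\leq s\leq L).
\]
In the remaining strip,
\[
 \int_{Q\cap\{x_2<s_j\}}|v_j|\leq s_j\int_Q|\sigma_j|\leq Cs_j\delta_j
 =o(\lambda_j^{1/2}).
\]
It follows that $\lambda_j^{-1/2}v_j-k_j\mathbf 1_{\{x_2>s_j\}}$ is
precompact in $L^1(Q)$. Taking in \eqref{eq: very weak} a function $\varphi$
supported in $(-L,L)^2$ with $\int_U\Delta\varphi\neq0$ shows that $k_j$ is
bounded. This proves the precompactness.

Since $R$ is arbitrary, $\lambda_j^{-1/2}v_j\to v$ in
$L^1_\loc(\overline U)$. By \eqref{eq: very weak} and Weyl's lemma, the odd
extension of $v$ is harmonic in $\R^2$.

\emph{Step 4: conclusion.}
By \eqref{eq: height}, both $\zeta_j$ and $\lambda_j^{-1/2}v_j$ converge
smoothly on compact subsets of $U$. Thus $\zeta$ is harmonic in $U$, and
\[
 D^2\zeta=2\xi\otimes\xi-|\xi|^2I,\qquad\xi=(\partial_2v,-\partial_1v).
\]
In particular $\zeta$ is smooth up to $\partial U$, where
$\partial_{11}\zeta=(\partial_2v)^2\geq0$. On the other hand, for
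$\varphi\geq0$, \eqref{eq: moment identity} and Green's formula give
\[
 0\leq\int_U\zeta\,\Delta(x_2\varphi)\,\dd{x}
 =-\int_\R\zeta(x_1,0)\varphi(x_1,0)\,\dd{x_1}.
\]
The trace of $\zeta$ from $U$ is convex and nonpositive on $\R$, hence
constant. So $v=\partial_2v=0$ on $\partial U$, and therefore $v=0$. We
conclude that $\zeta=b+cx_2$ in $U$ for some constants $b,c$. The second
relation in \eqref{eq: normalization} forces $b=0$ as $r\downarrow0$, and
then the first one fails.
\end{proof}

\section{Proof of the main theorem}
\label{section: main proof}

By Proposition~\ref{prop: no exposed}, Proposition~\ref{prop: flatness}
holds with no bound on $\psi$. It remains to show that the potential of a
critical point can be extended by zero. We use the fact that a function of
two variables whose Hessian is a finite measure in a bounded $C^2$ domain is
continuous up to the boundary \cite{Demengel}.

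\begin{lmm}
\label{lmm: zero extension}
Let $(K,u)$ be a critical point on $U$ satisfying \eqref{eq: growth}, and
set $m=\HH^1\mres K$. There is a continuous function $\psi_+$ on $\R^2$ that
vanishes outside $U$, satisfies \eqref{eq: potential} in $U$, and has
$\Delta\psi_+=m$ in $\R^2$.
\end{lmm}

\begin{proof}
\emph{Step 1: reflection and concavity.}
Regard $\Sigma=T\,\dd{x}\mres U+(\tau\otimes\tau)m$ as a measure on $\R^2$.
For any $X\in C^1_c(\R^2;\R^2)$, the sum of $X$ and its mirror image is
tangent to $\partial U$. By \eqref{eq: inner}, the sum of $\Sigma$ and its
mirror image is therefore divergence-free in $\R^2$. Its potential $\psi$ is
continuous and can be taken even in $x_2$. It satisfies
\eqref{eq: potential} in $U$, and $\Delta\psi=\widetilde m:=m+m^*$.

Let $\eta,\chi\in C_c^\infty(\R)$ be nonnegative, with $\chi=1$ near $0$,
and set $X=\eta(x_1)\chi(x_2)e_2$. Let $\vartheta_\eps(x_2)$ be a smooth
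nondecreasing function that vanishes near $0$ and equals $1$ for
$x_2\geq\eps$. In $U$ we have $\operatorname{div}\Sigma=0$ and
$\Sigma_{22}=\partial_{11}\psi$. So, for small $\eps$,
\[
 \int_U\vartheta_\eps\,DX:\dd{\Sigma}
 =-\int_U\vartheta_\eps'(x_2)\,\eta''(x_1)\,\psi\,\dd{x}.
\]
The set $K\cap\partial U$ does not contribute to \eqref{eq: inner} for this
field, since $\tau=\pm e_1$ there. Letting $\eps\downarrow0$ gives
$\int\psi(x_1,0)\eta''\,\dd{x_1}\leq0$. Thus $\psi(\cdot,0)$ is concave.
Subtracting an affine function of $x_1$, we may assume that $\psi(0)=0$ and
$\psi\leq0$ on $\partial U$.

\emph{Step 2: growth of $\psi$.}
In complex notation, for $R\geq1$, set
\begin{align*}
 P_R(z)&=\frac1{2\pi}\int_{|w|<2R}\log\frac{|z-w|}R\,\dd{\widetilde m}(w)
 +\frac1{2\pi}\int_{|w|\geq2R}\Big(\log\Big|1-\frac zw\Big|
 +\operatorname{Re}\frac zw\Big)\,\dd{\widetilde m}(w),\\
 \omega(R)&=\widetilde m(B_{2R})+R^2\int_{|w|\geq2R}|w|^{-2}\,\dd{\widetilde m}(w).
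\end{align*}
By \eqref{eq: growth}, $\omega(R)=o(R\log R)$. The function $P_R$ is even in
$x_2$, has Laplacian $\widetilde m$, and differs from $P_1$ by an affine
function. Directly from its definition,
\begin{equation}
\label{eq: potential bounds}
 \sup_{B_R}P_R+\fint_{B_R}|P_R|+\fint_{-R}^R|P_R(x_1,0)|\,\dd{x_1}
 \leq C\omega(R).
\end{equation}
By the Poincar\'e inequality, the entire harmonic function $\psi-P_1$ differs
from some affine function by at most $C(|D^2\psi|(B_R)+\omega(R))$ in mean on
$B_R$. This is $o(R^2)$ along a sequence of radii, so $\psi-P_1$ is affine.

Hence $\psi=P_R+\ell_R$, where $\ell_R$ is affine and, by evenness, depends
only on $x_1$. On $\partial U$ we have $\ell_R\leq|P_R|$. By
\eqref{eq: potential bounds} and the convexity of $\ell_R^+$, it follows that
$\ell_R\leq C\omega(R)$ for $|x_1|\leq R/2$. Therefore
\[
 \sup_{B_R}\psi=o(R\log R).
\]

\emph{Step 3: $\psi=0$ on $\partial U$.}
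For large $R$, the harmonic measure of $B_R^+$ with pole $e_2$ gives mass at
most $C/R$ to the arc. On the diameter it has density at least
$c/(1+x_1^2)$ for $|x_1|\leq R/2$. Thus
\[
 \psi(e_2)\leq o(\log R)+c\int_{-R/2}^{R/2}\frac{\psi(x_1,0)}{1+x_1^2}\,\dd{x_1}.
\]
If $\psi(\cdot,0)$ were not zero, concavity would give
$\psi(x_1,0)\leq-c'|x_1|$ on a half-line, with $c'>0$. The right-hand side
would then tend to $-\infty$, which is impossible.

Set $\psi_+=\psi\mathbf 1_U$. Then
$\nabla\psi_+=\mathbf 1_U\nabla\psi\in BV_\loc$, so $\Delta\psi_+$ is a
measure. It agrees with $m$ away from $\partial U$. It also agrees with $m$
on $\partial U$, because $\psi_++\psi_+^*=\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
By Lemmas~\ref{lmm: potential} and~\ref{lmm: zero extension}, the pair
$(\psi_+,\nabla u)$ satisfies the hypotheses of
Proposition~\ref{prop: flatness}, in case (b). Hence $\nabla u=0$, and
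$\HH^1\mres K=\Delta\psi_+$ is the product of $\dd{x_1}$ and a Radon measure
$\mu$ on $[0,\infty)$. The one-dimensional density of this product at height
$t$ is $\mu(\{t\})$. Since $K$ has density one almost everywhere, $\mu$ is a
sum of unit atoms, located on a locally finite set $A$. Finally, $\widehat u$
has zero gradient and no jumps outside $\R\times A$, so it is locally
constant there.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: minimizers}]
Replace $K\cap\overline{B_R^+}$ by $\partial B_R^+$, and $u$ by zero in
$B_R^+$. This competitor shows that the energy in $B_R$ is at most
$(\pi+2)R$, so Theorem~\ref{thm: main} applies. Suppose that $A$ contains
two consecutive points $h_1<h_2$. Remove $(-L,L)\times\{h_2\}$ from $K$ and
add the segments $\{\pm L\}\times[h_1,h_2]$. In the resulting rectangle,
give $u$ the value it has just above $h_2$. The separation constraint is
respected, and the energy decreases if $L>h_2-h_1$. Hence $A$ has at most
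one point.
\end{proof}

\section{Blow-ups on bounded domains}
\label{section: domains}

\begin{proof}[Proof of Theorem~\ref{thm: blow-ups}]
Let $x=0$ and $N(0)=e_2$. Choose a simply connected $C^2$ domain
$W\subset\Omega$ that coincides with $\Omega$ near $0$, and let $\psi$ be the
potential in $W$. Then $\psi\in C(\overline W)$ and $\nabla\psi\in BV(W)$.
Write $\sigma=\nabla u=(\partial_2v,-\partial_1v)$ with $v\in W^{1,2}(W)$.
Let $\Gamma\subset\partial\Omega\cap\partial W$ be a small arc around $0$,
which we shrink when needed. We orient it with $W$ on the left, and denote
by $\tau$ its tangent, by $k$ its curvature, and by a prime the derivative
in arclength.

\emph{Step 1: boundary conditions.}
On $\Gamma$ set
\[
 b=\psi',\qquad\beta=\partial_N\psi-\mathbf 1_K,\qquad g_N=\partial_NG.
\]
Here $b,\beta\in L^1(\Gamma)$ and $g_N\in C^1(\Gamma)$, while
$v\in L^p(\Gamma)$ for every $p<\infty$. For $X$ and $\varphi$ of class
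$C^1$ supported near $0$, Stokes' formula gives
\[
 \int_W\cof D^2\psi:DX=\int_\Gamma(\partial_1\psi\,X_2'-\partial_2\psi\,X_1'),
 \qquad\int_W\sigma\cdot\nabla\varphi=-\int_\Gamma v\varphi'.
\]
If $X=\xi\tau+\eta N$ on $\Gamma$, with $\eta\geq0$, then \eqref{eq: inner}
becomes
\[
 \int_\Gamma\Big(b(\eta'+k\xi)-\beta(\xi'-k\eta)-2v(\xi g'+\eta g_N)'
 +|\nabla G|^2\eta\Big)\geq0.
\]
In the sense of distributions, this means that
\begin{equation}
\label{eq: boundary system}
 (\beta+2g'v)'=2g''v-kb,\qquad
 (b-2g_Nv)'\leq k\beta-2g_N'v+|\nabla G|^2.
\end{equation}
Both $\beta+2g'v$ and $b-2g_Nv$ are therefore locally bounded. So
$b,\beta\in L^p(\Gamma)$ for every $p<\infty$, and
$\psi|_\Gamma\in C^{0,2/3}$.

Let $F:U\to W$ be conformal, with $F(0)=0$ and $F'(0)=1$. By the
Kellogg--Warschawski theorem \cite[Chapter~3]{Pommerenke}, near $0$ it is a
$C^{1,\alpha}$ diffeomorphism up to the boundary, for every $\alpha<1$. The
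Gauss--Green formula gives
\[
 -\int_W\nabla\psi\cdot\nabla\varphi=\int\varphi\,\dd{m}+\int_\Gamma\varphi\beta,
\]
where $m=\HH^1\mres K$ includes $K\cap\Gamma$. By conformal invariance, the
even extension $\Psi$ of $\psi\circ F$ satisfies, in a disc around $0$,
\[
 \Delta\Psi=\widehat m+\widehat m^*+2\widehat\beta\,\HH^1\mres\partial U,
 \qquad\widehat m=(F^{-1})_\#m,\quad\widehat\beta=|F'|\,\beta\circ F.
\]
Let $P$ be the logarithmic potential of the last term, restricted to this
disc, and set $w=\Psi-P$. Then $w$ is continuous, even, and subharmonic.

\emph{Step 2: $v$ is H\"older continuous on $\Gamma$.}
Since $\widehat\beta\in L^3$, we have $P\in C^{0,2/3}$. Thus $w$ is of class
$C^{0,2/3}$ on $\partial U$. Comparison with its harmonic extension to a
half-disc gives $w(y)\leq w(p)+C|y-p|^{2/3}$ for $p\in\partial U$ and $y$
near $0$. By the mean value inequality,
$\fint_{B_t(p)}|w-w(p)|\leq Ct^{2/3}$. The same estimate holds for $\psi$ on
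$B_t(p)\cap\Omega$, for $p\in\Gamma$.

By \eqref{eq: upper}, the integral of $|\sigma|$ over a Whitney disc of
$\Omega$ of radius $t$ near $0$ is at most $Ct^{4/3}$. Summing over Whitney
discs gives $\int_{B_r(p)\cap\Omega}|\nabla v|\leq Cr^{4/3}$ for
$p\in\Gamma$. The trace inequality and Campanato's criterion yield
$v\in C^{0,1/3}(\Gamma)$.

\emph{Step 3: the blow-up.}
Now \eqref{eq: boundary system} shows that $\beta\in C^{0,1/3}$, and that
$\psi|_\Gamma$ is the sum of a concave function of arclength and a
$C^{1,1/3}$ function. In particular, $P$ is of class $C^{1,1/3}$ in
$\overline U$ near $0$. Hence there is $\Lambda$ such that, for each
$p\in\partial U$ near $0$, some affine function $\ell_p$ of $x_1$ satisfies
\[
 \ell_p(p)=w(p),\qquad w(y)-\ell_p(y)\leq\Lambda|y-p|^{4/3}
 \quad\text{for }y\in\partial U\text{ near }0.
\]
The slopes of these functions are uniformly bounded. By
Lemma~\ref{lmm: slope}, there is $\theta\in[0,\infty)$ with
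\begin{equation}
\label{eq: limit}
 r^{-1}(w-\ell_0)(r\,\cdot)\to\theta|x_2|\quad\text{in }L^1_\loc(\R^2).
\end{equation}
This applies to every choice of $\ell_0$, so $\ell_0$ is unique.
Consequently $\ell_p\to\ell_0$ as $p\to0$.

Taking Laplacians in \eqref{eq: limit} and using $F'(0)=1$ proves (ii).
Moreover, there is an affine function $\ell$ such that
$r^{-1}(\psi-\ell)(r\,\cdot)\to0$ in $L^1_\loc(U)$. By \eqref{eq: lower},
$S/r$ eventually avoids every compact subset of $U$. Then \ref{P1} and the
interior estimates for harmonic functions give (iii). Assertion (i) follows
from these facts once we know that $\theta>0$.

\emph{Step 4: $\theta>0$.}
Suppose that $\theta=0$, and fix a small $\delta>0$. By \eqref{eq: limit}
and Hartogs' lemma, there is $r>0$ with $\Lambda r^{1/3}\leq\delta$ and
$w-\ell_0\leq\delta r$ in $B_{2r}$. For $p\in\partial U$ close enough to
$0$, we then have $w-\ell_p\leq2\delta r$ in $B_r(p)$. By
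\eqref{eq: linear bound} and the mean value inequality,
\[
 \fint_{B_t(p)}|w-\ell_p|\leq C\delta t,\qquad
 \widehat m(B_t(p))\leq C\delta t\qquad(0<t\leq r/4).
\]
Since $P$ and $F^{-1}$ are of class $C^{1,1/3}$, the first bound shows that
on every Whitney disc of radius $t$ near $0$, the function $\psi$ differs
from an affine function by at most $C(\delta+t^{1/3})t$ in mean. For small
$\delta$, \eqref{eq: lower} implies that $S\cap\Omega$ does not accumulate
at $0$. The second bound shows that $K$ has upper density less than one at
every point of $\Gamma$ near $0$, so $K\cap\Gamma$ is $\HH^1$-null there.
Hence $0\notin S$, a contradiction.
\end{proof}

\end{document}
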